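\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\step}[1]{\medskip\noindent$\mathbf{#1^0.}$\ }

\title{Testing and locating unentanglement:\\ the optimal number of copies is $n/\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many copies of an $n$-partite pure quantum state are needed to decide whether it is a tensor product across some bipartition of the parties, or is $\e$-far from every such state. Harrow, Lin and Montanaro showed that $O(n/\e^2)$ copies suffice, and Jones and Montanaro that $\Omega(n/\log n)$ are necessary. We close this gap for fixed $\e$ by giving a test that uses $O(n/(\e^2\log n))$ copies, whatever the local dimensions. The same number of copies recovers the hidden partition of a state with any number of factors, each $\e$-far from product. The procedure transfers to quantum states Lepski's method of adaptation to an unknown independence structure. Its analysis rests on a new structure theorem for states with many weakly entangled cuts.
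\end{abstract}

\section{Introduction}

Let $\cH_1,\dots,\cH_n$ be Hilbert spaces of arbitrary finite dimensions, each at least $2$, and let $\psi$ be an unknown unit vector of $\cH_1\otimes\dots\otimes\cH_n$. We are given several copies of $\psi$ and may perform any joint measurement on them. The elements of $N=\{1,\dots,n\}$ are called sites. For $I\subseteq N$ put $\bar I=N\setminus I$ and $\cH_I=\bigotimes_{j\in I}\cH_j$. Let $\rho_I$ be the marginal (reduced state) of $\psi$ on $\cH_I$, and set
$$
p(I)=\tr\rho_I^2,\qquad \lambda(I)=\lambda_\psi(I)=\|\rho_I\|=\max|\langle a\otimes b,\psi\rangle|^2 .
$$
The maximum is over unit vectors $a\in\cH_I$, $b\in\cH_{\bar I}$, and $p(\emptyset)=\lambda(\emptyset)=1$. We have $\lambda(I)=\lambda(\bar I)$ and $\lambda^2(I)\le p(I)\le\lambda(I)$.

A \emph{cut} is a set $S\notin\{\emptyset,N\}$. The state is \emph{biproduct} if $\psi=\psi_S\otimes\psi_{\bar S}$ for some cut $S$; otherwise it is genuinely multipartite entangled. It is \emph{$\e$-far} if its trace distance to every biproduct state is at least $\e$, which means that $\lambda(S)\le1-\e^2$ for all cuts $S$.

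\begin{definition}
Let $\cP$ be a partition of $N$ and $0<\e<1$. The class $\mathbf S(\e,\cP)$ consists of the states $\psi=\bigotimes_{I\in\cP}\psi_I$ in which every factor $\psi_I$, viewed as a state of $|I|$ sites, is $\e$-far.
\end{definition}

We consider two problems. The \emph{testing problem} is to accept biproduct states and to reject $\e$-far ones. The \emph{hidden cut problem} is to find $\cP$, knowing only that $\psi\in\mathbf S(\e,\cP)$ for some $\cP$.

If the cut to be tested is known, $O(\e^{-2})$ copies are enough. The dependence on $n$ is therefore entirely the price of adaptation to an unknown independence structure. Our aim is to determine this price.

\paragraph{Collection of tests}
On $t$ copies, let $\Pi_S$ be the orthogonal projector onto the vectors that are invariant under all permutations of the $t$ copies of $\cH_S$. Put
$$
A_t(S)=\langle\psi^{\otimes t},\Pi_S\psi^{\otimes t}\rangle .
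$$
If $\psi$ factorizes across $S$, then $A_t(S)=1$. If $\psi$ is strongly entangled across $S$, then $A_t(S)$ is as small as $t^{-ct}$, which beats the number of cuts once $t$ is a large multiple of $n/\ln n$.

The difficulty comes from weakly entangled cuts, of which there may be exponentially many. For the GHZ state $2^{-1/2}(|0\dots0\rangle+|1\dots1\rangle)$ every cut has $A_t(S)=(t+1)2^{-t}$, and a union bound requires $t$ of order $n$. We shall therefore apply these tests only to a data-driven subcollection of cuts.

\smallskip

The subcollection is selected by an idea of Lepski (2013), who adapted a density estimator to an unknown partition of the coordinates into independent groups, building on Goldenshluger and Lepski (2011). For two partitions he forms the common refinement
$$
\cP\diamond\cP'=\{I\cap I'\neq\emptyset:\ I\in\cP,\ I'\in\cP'\}.
$$
If a density factorizes over $\cP$, then its marginals on the blocks of any other partition $\cP'$ factorize over $\cP\diamond\cP'$. A candidate $\cP$ is thus judged by comparing estimators of marginals with products of estimators over the refinement. We make the same comparison for the functional $p$, on all marginals with at most $n^{0.9}$ sites. This costs few copies. The main work is to prove that it removes almost all weakly entangled cuts, including those whose two sides are much larger than the marginals examined.

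\smallskip

Quantum property testing is surveyed by Montanaro and de Wolf (2016), and we mention only the results that bear on our problems. Productness across all sites at once can be tested with $O(\e^{-2})$ copies (Harrow and Montanaro, 2013). For biproductness, Harrow, Lin and Montanaro (2017) gave a test with $O(n/\e^2)$ copies, and Jones and Montanaro (2024) proved the lower bound $\Omega(n/\log n)$ for $\e\le1/2$. The hidden cut problem is due to Bouland, Giurgic\u a-Tiron and Wright (2025), who solved it in polynomial time with $O(n/\e^2)$ copies; see also Hinsche, Eisert and Carrasco (2025). To our knowledge no upper bound $o(n)$ was known for either problem, even for constant $\e$. We show that the lower bound gives the true order in both.

\paragraph{Organization of the paper}
Section~\ref{sec:sel} describes the procedure and states its guarantee. Section~\ref{sec:opt} discusses optimality. The theorems are proved in Section~\ref{sec:proofs}, and the propositions and lemmas used there are proved in the Appendix. Throughout, ``$n$ large'' means that $n$ exceeds an absolute constant.

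\section{Selection of cuts}\label{sec:sel}

Put $\nu=\lceil\e^{-2}\rceil$ and regard $\psi^{\otimes\nu}$ as a state of $n$ sites with local spaces $\cH_j^{\otimes\nu}$. This preserves all factorizations and replaces $\lambda$ by $\lambda^\nu$. In the procedure and in its analysis, $\psi$, $p$, $\lambda$ and $A_t$ refer to this new state. Since $\lambda$ is multiplicative over tensor factors, for a state coming from $\mathbf S(\e,\cP)$ we then have
\begin{equation}\label{eq:gap}
\lambda(S)=1\ \text{ if $S$ is a union of blocks of $\cP$},\qquad \lambda(S)\le e^{-1}\ \text{ otherwise}.
\end{equation}
Call $I\subseteq N$ \emph{small} if $|I|\le n^{0.9}$, and set
$$
C_0=10^9,\quad M=\lceil n^{0.95}\rceil,\quad \tau=n^{-0.02},\quad t=\lceil64C_0n/\ln n\rceil,\quad \zeta=e^{-n/\ln n}.
$$

\subsection{Selection procedure}

Take $M$ pairs of copies. On the $i$-th pair measure, for every site $j$, the operator that swaps the two copies of that site, and let $Y_{ij}\in\{-1,1\}$ be the outcome. This is the measurement used by Harrow and Montanaro (2013). The swaps commute, and their product over $j\in I$ has expectation $p(I)$. Define
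$$
\widehat p(I)=\frac1M\sum_{i=1}^M\prod_{j\in I}Y_{ij},\qquad
\widehat\Delta(S)=\max_{I\text{ small}}\big|\widehat p(I)-\widehat p(I\cap S)\,\widehat p(I\cap\bar S)\big| .
$$
The product in $\widehat\Delta(S)$ is the auxiliary estimator attached to $\{S,\bar S\}\diamond\{I,\bar I\}$.

Let $\widehat\cJ$ be the family of nonempty small sets $I$ with $\widehat p(I)\ge1/2$, and let $\widehat B$ be their union. The selected collection is
$$
\widehat\cS=\big\{\text{cuts }S:\ S\cap\widehat B=\emptyset,\ \widehat\Delta(S)\le3\tau\big\}.
$$
The second stage uses $t$ fresh copies and depends on the problem.

\paragraph{The test}
Accept if $\widehat\cJ$ is not empty. Otherwise measure the observable $\sum_{S\in\widehat\cS}\Pi_S$, and accept if and only if the outcome is at least $\zeta$.

\paragraph{The estimator}
Measure the projectors $\Pi_S$, $S\in\widehat\cS$, one after another on the same $t$ copies. Let $\widehat\cP$ be the $\diamond$-product of the partitions $\{S,\bar S\}$, over all $S\in\widehat\cJ$ and all $S\in\widehat\cS$ that gave the outcome $1$. The empty product is $\{N\}$.

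\subsection{Main result}

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for $n$ large, any $0<\e<1$ and any local dimensions, the test and the estimator use at most $Cn/(\e^2\ln n)$ copies of the original state. Each of the following holds with probability at least $1-e^{-\sqrt n}$:
\begin{enumerate}
\item[(i)] if the state is biproduct, the test accepts;
\item[(ii)] if the state is $\e$-far, the test rejects;
\item[(iii)] if the state belongs to $\mathbf S(\e,\cP)$, then $\widehat\cP=\cP$.
\end{enumerate}
\end{theorem}

\paragraph{Discussion}
The procedure needs to know neither the number of blocks nor their sizes, and assertion (i) assumes nothing about the two factors.

The result concerns the number of copies only. The second stage is a joint measurement of all $t$ copies, and we do not claim that it can be implemented efficiently. The constants are very large and have not been optimized. We prove that the dependence on $n$ is optimal for fixed $\e$; we do not determine the optimal joint dependence on $n$ and $\e$.

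\begin{remark}
The main ingredient of the proof is Proposition~\ref{pr:structure}. It says that a state with very many weakly entangled cuts has a small marginal of non-negligible purity which these cuts divide into many pieces. The statistic $\widehat\Delta$ detects exactly this situation. The proposition holds for every pure state and involves no measurement.
\end{remark}

\section{Optimal adaptation}\label{sec:opt}

Let $T_n(\e)$ and $R_n(\e)$ be the least numbers of copies with which the testing problem and the hidden cut problem, respectively, can be solved with error probability at most $1/3$. Let $T_n^0(\e)$ be the analogue of $T_n(\e)$ for tests that never reject a biproduct state.

\begin{theorem}\label{th:lower}
For $n$ large, any $0<\e\le1/2$ and any local dimensions,
$$
\text{\rm(i)}\quad \min\{T_n(\e),R_n(\e)\}\ge\frac{n}{24\ln n};\qquad\qquad \text{\rm(ii)}\quad T_n^0(\e)\ge n-1 .
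$$
\end{theorem}

Assertion (i) is the bound of Jones and Montanaro (2024). We include a short proof, based on their choice of Haar-random states, so that both problems are covered explicitly. Assertion (ii) shows that the logarithmic gain in Theorem~\ref{th:main} is possible only with two-sided error. Theorems~\ref{th:main} and~\ref{th:lower}(i) give the following at once.

\begin{theorem}\label{th:rate}
For every fixed $0<\e\le1/2$, uniformly in the local dimensions,
$$
T_n(\e)\asymp R_n(\e)\asymp\frac n{\ln n},\qquad n\to\infty .
$$
\end{theorem}

\section{Proofs}\label{sec:proofs}

We first state the structural results on which Theorem~\ref{th:main} depends.

\subsection{Large families of weakly entangled cuts}

The \emph{trace} of a set $T$ on a set $U$ is $T\cap U$. A \emph{$q$-random subset} of $X$ contains each element of $X$ independently with probability $q$.

\begin{proposition}\label{pr:structure}
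Let $n$ be large, let $k\ge1$, and let $\psi$ be any pure state of $n$ sites. Let $\cL$ be a family of subsets of $N$ such that
$$
\lambda(T)\ge e^{-k}\quad\forall T\in\cL,\qquad\qquad \ln|\cL|\ge C_0kn/\ln n .
$$
Then there is a small set $U$ with $\lambda(U)\ge n^{-1/200}$ on which $\cL$ has at least $n$ distinct traces.
\end{proposition}

The set $U$ will be a block of the $\diamond$-product of well chosen cuts from $\cL$. Randomly chosen cuts would not give the result: about $\ln n$ of them are needed to make a block small, and our estimate of $\lambda$ loses a factor $e^{-O(k)}$ for each. Instead we intersect differences $T\setminus T'$, where $T$ and $T'$ almost agree on a prescribed set of sites.

For linear codes, multiplying words that vanish on prescribed sets is the idea behind the Singleton bound for products of codes (Randriambololona, 2013). The next proposition replaces linear algebra for an arbitrary family of sets. Its proof combines conditioning on random coordinates, as in Montanari (2008), with the blowing-up principle of Ahlswede, G\'acs and K\"orner (1976).

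\begin{proposition}\label{pr:sets}
Let $n$ be large, let $\kappa\ge1/\ln n$, and let $\cL$ be a family of subsets of $N$ with $\ln|\cL|\ge\kappa n$. There exist a nonempty $\cL_0\subseteq\cL$, a set $W_0\subseteq N$ with $|W_0|\ge n^{0.69}$, and numbers $\delta\in[\kappa/8,1/2]$, $s\in(0,1)$ with $\delta^{-1}\ln(4/s)\le144/\kappa$, for which the following holds.

Call $G\subseteq N$ \emph{good} if, for every $W\subseteq W_0$ with $|W|\ge n^{0.6}$ and every $\cL'\subseteq\cL_0$ with $|\cL'|\ge4|\cL_0|/n$, there are $n$ members of $\cL'$ any two of which satisfy
\begin{equation}\label{eq:good}
|(T\triangle T')\cap G|\le n^{0.87},\qquad |(T\triangle T')\cap W|\ge s|W| .
\end{equation}
Then a $\delta$-random subset of $N$ is good with probability at least $1-\exp(-n^{0.7})$.
\end{proposition}

Note that every subset of a good set is good.

\subsection{Proof of Theorem \ref{th:main}}

\subsubsection{Auxiliary results}

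\begin{lemma}\label{lem:sym}
If $t\ge4$, $1\le k\le\ln t$ and $\lambda(S)\le e^{-k}$, then $A_t(S)\le e^{-tk/16}$.
\end{lemma}

\begin{lemma}\label{lem:or}
Let $\Lambda_1,\dots,\Lambda_m$ be orthogonal projectors, $v$ a unit vector and $\zeta>0$.
\begin{enumerate}
\item[(i)] Measure $\sum_i\Lambda_i$ in the state $v$. The probability of an outcome $\ge\zeta$ is at most $\zeta^{-1}\sum_i\langle v,\Lambda_iv\rangle$. It is at least $1-\zeta$ if $\Lambda_iv=v$ for some $i$.
\item[(ii)] $\|\Lambda_m\cdots\Lambda_1v\|^2\ge1-4\sum_i\langle v,(\mathrm{Id}-\Lambda_i)v\rangle$.
\end{enumerate}
\end{lemma}

Part (i) is a simple form of the quantum OR bound of Harrow, Lin and Montanaro (2017). Part (ii) is the union bound of Gao (2015), which we quote without proof.

\subsubsection{Proof of the theorem}

The number of copies of the original state is $\nu(2M+t)\le Cn/(\e^2\ln n)$. We prove correctness in five steps.

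\step1 Let $\Omega$ be the event that $|\widehat p(I)-p(I)|\le\tau$ for all small $I$. By Hoeffding's inequality,
$$
1-\bP(\Omega)\le2(n+1)^{n^{0.9}}e^{-M\tau^2/2}\le\exp(-n^{0.9}).
$$
From now on we fix an outcome of the first stage belonging to $\Omega$. Since $|\widehat p|\le1$ and $p\le1$, replacing $\widehat p$ by $p$ changes each difference in the definition of $\widehat\Delta$ by at most $3\tau$.

If $\psi$ factorizes across $S$, then $\rho_I=\rho_{I\cap S}\otimes\rho_{I\cap\bar S}$ for every $I$, and so
\begin{equation}\label{eq:pass}
\widehat\Delta(S)\le3\tau .
\end{equation}
In the other direction,
\begin{equation}\label{eq:mult}
p(I)\le p(I\cap S)\,p(I\cap\bar S)+6\tau\qquad\text{for all $S\in\widehat\cS$ and all small $I$.}
\end{equation}

\step2 In this step and the next, assume \eqref{eq:gap} for some $\cP$. Then $\widehat\cJ$ consists exactly of the nonempty small unions of blocks, and $\widehat B$ is the union of the small blocks. We claim that
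\begin{equation}\label{eq:count}
\big|\{S\in\widehat\cS:\ \lambda(S)\ge e^{-k}\}\big|<\exp(C_0kn/\ln n),\qquad\forall k\ge1 .
\end{equation}

Suppose not, and apply Proposition~\ref{pr:structure} to the family $\cL$ on the left. Since $\cL$ has at least $n$ traces on $U$, the partition of $U$ generated by $\cL$ has at least $d=\lceil\log_2n\rceil$ atoms. Start with the single piece $U$. As long as there are fewer than $d$ pieces, some piece $I$ is divided by some $S\in\cL$ into nonempty parts $I\cap S$ and $I\cap\bar S$, and we replace it by these parts. We end with pieces $I_1,\dots,I_d$, and \eqref{eq:mult} gives
$$
p(U)\le\prod_{l=1}^dp(I_l)+6d\tau .
$$

No member of $\cL$ meets $\widehat B$, so at most one piece meets $\widehat B$. Every other piece is a nonempty small set outside $\widehat B$. It cannot be a union of blocks, hence $p(I_l)\le\lambda(I_l)\le e^{-1}$. Therefore
$$
n^{-0.01}\le\lambda^2(U)\le p(U)\le e^{1-d}+6dn^{-0.02},
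$$
which is false for $n$ large. This proves \eqref{eq:count}.

\step3 Let $\cS'$ be the family of those $S\in\widehat\cS$ that are not unions of blocks. By Lemma~\ref{lem:sym}, the members with $\lambda(S)\le1/t$ satisfy $A_t(S)\le e^{-t\ln t/16}\le e^{-2C_0n}$.

Group the other members by the value of $k=\lfloor\ln(1/\lambda(S))\rfloor$, which lies in $[1,\ln t]$ by \eqref{eq:gap}. In the $k$-th group $e^{-2k}\le\lambda(S)\le e^{-k}$. By \eqref{eq:count} the group has at most $\exp(2C_0kn/\ln n)$ members. By Lemma~\ref{lem:sym} each has $A_t(S)\le\exp(-4C_0kn/\ln n)$. Hence
\begin{equation}\label{eq:sum}
\sum_{S\in\cS'}A_t(S)\le2^ne^{-2C_0n}+\sum_{k\ge1}e^{-2C_0kn/\ln n}\le\zeta^2 .
\end{equation}

\step4 Suppose that $\psi$ factorizes across a cut $S$. If $\widehat\cJ$ is not empty, the test accepts. Otherwise $S\in\widehat\cS$ by \eqref{eq:pass}. Since $\Pi_S\psi^{\otimes t}=\psi^{\otimes t}$, the test accepts with probability at least $1-\zeta$ by Lemma~\ref{lem:or}(i).

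If the original state is $\e$-far, then \eqref{eq:gap} holds with $\cP=\{N\}$. So $\widehat\cJ$ is empty and $\widehat\cS=\cS'$. By \eqref{eq:sum} and Lemma~\ref{lem:or}(i), the test accepts with probability at most $\zeta$.

\step5 Assume \eqref{eq:gap}. Apply Lemma~\ref{lem:or}(ii) to the projectors $\mathrm{Id}-\Pi_S$ for $S\in\cS'$ and $\Pi_S$ for $S\in\widehat\cS\setminus\cS'$, in the order of measurement. By \eqref{eq:sum}, with probability at least $1-4\zeta^2$ the outcome $1$ occurs exactly for the members of $\widehat\cS$ that are unions of blocks.

In that case all sets used to form $\widehat\cP$ are unions of blocks. Moreover every block other than $N$ is used: a small block belongs to $\widehat\cJ$, and any other block belongs to $\widehat\cS$ by \eqref{eq:pass}. Thus $\widehat\cP=\cP$.

In all three cases the error probability is at most $\exp(-n^{0.9})+\zeta+4\zeta^2\le e^{-\sqrt n}$. \qed

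\subsection{Proof of Theorem \ref{th:lower}}

It suffices to use states supported on a two-dimensional subspace at each site, so we take $\cH_j=\mathbb C^2$. In this proof $t$ is an arbitrary number of copies, and $d_S=\binom{2^{|S|}+t-1}{t}$ is the dimension of the symmetric subspace of $\cH_S^{\otimes t}$.

\step1 We first check that a Haar-random state is $\frac12$-far with probability $1-o(1)$. The average of $|\psi\rangle\langle\psi|^{\otimes t}$ is $\omega=\Pi_N/d_N$, and $\Pi_S\Pi_N=\Pi_S\Pi_{\bar S}$. Take $t=2n$ and $1\le|S|\le n/2$. Then
$$
\bE\lambda^t(S)\le\bE A_t(S)=\frac{d_Sd_{\bar S}}{d_N}\le\prod_{j=0}^{t-1}\frac{(1+j/2)(1+j2^{-n/2})}{j+1}\le2(t+1)2^{-t}.
$$
By Markov's inequality, some cut has $\lambda(S)>3/4$ with probability at most $2^{n+1}(2n+1)(4/9)^n=o(1)$.

\step2 Now let $t\le n/(24\ln n)$. Draw $S$ uniformly among the subsets of $N$, and take independent Haar-random factors on $S$ and $\bar S$. By step $1^0$, with probability $1-o(1)$ the set $S$ is a cut and the state belongs to $\mathbf S(\e,\{S,\bar S\})$. The average state of $t$ copies is
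$$
\bar\omega=\bE\big[\Pi_S\Pi_{\bar S}/(d_Sd_{\bar S})\big].
$$
It is supported on the range of $\Pi_N$, so $\|\bar\omega-\omega\|_1^2\le d_N\tr\bar\omega^2-1$.

Write each projector as an average of permutations, and use $(t!)^2d_Sd_{\bar S}\ge2^{nt}$. With $c(\pi)$ denoting the number of cycles of $\pi$, we get
$$
\tr\bar\omega^2\le2^{-nt}\sum_{\pi_1,\dots,\pi_4}\Big(\frac14\sum_{i=1,2}\ \sum_{j=3,4}2^{c(\pi_i\pi_j)-t}\Big)^n\le2^{-nt}\big[t!+(t!)^4(7/8)^n\big],
$$
because all four products are the identity for exactly $t!$ quadruples. Since $d_N=(1+o(1))2^{nt}/t!$ and $(t!)^3\le e^{n/8}$, it follows that $\|\bar\omega-\omega\|_1=o(1)$. A test or an estimator with error at most $1/3$ would distinguish $\bar\omega$ from $\omega$ with advantage $1/3-o(1)$. This proves (i).

\step3 Let $g$ be the GHZ state, which is $\frac12$-far. For each of the $m=2^{n-1}-1$ cuts $S$ containing the site $1$, consider the product vector
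$$
u_S=\big(|0\dots0\rangle+|1\dots1\rangle\big)_S\otimes\big(|0\dots0\rangle+|1\dots1\rangle\big)_{\bar S}.
$$
We have $\langle g,u_S\rangle=\sqrt2$, $\|u_S\|^2=4$, and $\langle u_S,u_T\rangle=2$ for $S\ne T$. Hence $u=2^{-t/2}m^{-1}\sum_Su_S^{\otimes t}$ satisfies $\|u-g^{\otimes t}\|^2=(2^t-1)/m$.

If a test never rejects a biproduct state, its rejection operator annihilates every $u_S^{\otimes t}$, and therefore $u$. It then rejects $g$ with probability at most $(2^t-1)/m$, which is less than $1/2$ when $t\le n-2$. This proves (ii). \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{pr:structure}}

For a unit vector $x$ write $\sigma_x(T)=\sqrt{\lambda_x(T)}$.

\step1 \emph{Caps.} A \emph{cap} on $S$ is a projector $|a\rangle\langle a|\otimes\mathrm{Id}_{\bar S}$, where $a\in\cH_S$ is a unit vector. The \emph{free set} of a product of caps on $S_1,\dots,S_l$ is the complement of $S_1\cup\dots\cup S_l$. We claim that if $K$ is a product of caps with free set $U$, then
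\begin{equation}\label{eq:cap}
\|Kx\|\le\sigma_x(U)\qquad\text{for every unit vector }x .
\end{equation}

Let $E$ act on $\cH_I$ and $F$ on $\cH_J$. Regard them as tensors with one input index and one output index per site. Their product on $\cH_{I\cup J}$ is obtained by contracting the input indices of $E$ with the output indices of $F$ over $I\cap J$. By the Cauchy--Schwarz inequality, its Hilbert--Schmidt norm is at most $\|E\|_{\rm HS}\|F\|_{\rm HS}$, each norm being taken on the space where the operator is defined. By induction, $K=K_0\otimes\mathrm{Id}_U$ with $\|K_0\|_{\rm HS}\le1$.

Now view $x$ as a matrix $\mathbf X$ with rows indexed by a basis of $\cH_{\bar U}$ and columns by a basis of $\cH_U$. Its operator norm is $\sigma_x(U)$. Thus $\|Kx\|=\|K_0\mathbf X\|_{\rm HS}\le\sigma_x(U)$, as claimed.

\step2 \emph{Parameters and induction hypothesis.} Apply Proposition~\ref{pr:sets} with $\kappa=C_0k/\ln n$. For $i\ge0$ put
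$$
\theta_0=\frac s4e^{-k},\qquad\theta_{i+1}=\theta_i^{14},\qquad q_i=\min(1,28^i\delta),\qquad r_i=\lceil4/q_i\rceil,\qquad\Theta_i=\prod_{l<i}\theta_l^{26r_l}.
$$
Let $m$ be the first index with $q_m=1$. For $i\le m$ we have $q_i\ge28^{i-1}\delta$ and $r_i\le5/q_i$. Also $\delta^{-1}\ln(1/\theta_0)\le(8k+144)/\kappa\le152k/\kappa$. Hence
$$
\sum_{i=0}^mr_i\ln(1/\theta_i)\le\frac{140}\delta\ln(1/\theta_0)\sum_{i\ge0}2^{-i}\le\frac{42560}{C_0}\ln n .
$$
Since $\ln(1/\theta_i)\ge1$, we obtain
\begin{equation}\label{eq:budget}
\Theta_{m+1}\ge n^{-1/400},\qquad m+1\le\sum_{i=0}^mr_i\le\ln n .
\end{equation}

For $i=0,\dots,m+1$ we shall construct a product of caps $K^{(i)}$ with free set $U_i$, a family $\cL_i\subseteq\cL_0$ and a set $X_i\subseteq N$. Writing $x_i=K^{(i)}\psi/\|K^{(i)}\psi\|$ and $W_i=W_0\cap U_i$, we require:
\begin{enumerate}
\item[(a)] $\|K^{(i)}\psi\|\ge\Theta_i$ and $|W_i|\ge\Theta_i|W_0|$;
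\item[(b)] $|\cL_i|\ge\Theta_i|\cL_0|$, and $\sigma_{x_i}(T)\ge\theta_i$ for all $T\in\cL_i$;
\item[(c)] $|U_i\setminus X_i|\le n^{0.87}\sum_{l<i}r_l$;
\item[(d)] a $q_i$-random subset of $X_i$ fails to be good with probability at most $n^i\exp(-n^{0.7})$.
\end{enumerate}
For $i=0$ take $K^{(0)}=\mathrm{Id}$ and $U_0=X_0=N$.

Suppose that (a)--(d) hold for some $i\le m$, and omit the index $i$ from $x,W,X,\theta,q,r$. By \eqref{eq:budget}, for $n$ large,
$$
|W|\ge n^{0.6},\qquad|\cL_i|\ge8|\cL_0|/n,\qquad\theta^{26r}\ge n^{-1/400},\qquad\theta\le s/4\le1/4,
$$
and the probability in (d) is at most $1/2$.

\step3 \emph{Pairs of cuts.} For $T\in\cL_i$ let $v_T=\sigma_x(T)\,a_T\otimes b_T$ be a leading term of the Schmidt decomposition of $x$ across $T$. Let $P_T$ be the cap on $T$ defined by $a_T$, and $Q_T$ the cap on $\bar T$ defined by $b_T$. Then
$$
P_Tx=Q_Tx=v_T,\qquad\theta^2\le\langle x,v_T\rangle=\|v_T\|^2\le1 .
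$$
For any $n$ members of $\cL_i$ we have $\|\sum v_T\|^2\ge n^2\theta^4$. So two distinct ones satisfy $\operatorname{Re}\langle v_T,v_{T'}\rangle\ge\theta^4-1/n\ge\theta^5$.

Let $G$ be good. Apply this observation to the $n$ sets given by \eqref{eq:good}, and order the resulting pair suitably. We see that every subfamily containing at least half of $\cL_i$ contains a pair $(T,T')$ with
\begin{equation}\label{eq:pair}
\operatorname{Re}\langle v_T,v_{T'}\rangle\ge\theta^5,\qquad|(T\setminus T')\cap G|\le n^{0.87},\qquad|(T\setminus T')\cap W|\ge s|W|/2 .
\end{equation}
Removing such pairs one at a time, we obtain a collection $\cM_G$ of at least $|\cL_i|/4$ pairs satisfying \eqref{eq:pair}, no two of which have a common member.

\step4 \emph{A random product of caps.} Define a random triple $(G,D,K)$ as follows. Let $G$ be a $q$-random subset of $X$. If $G$ is not good, put $D=\emptyset$ and $K=0$. If $G$ is good, draw $(T,T')$ uniformly from $\cM_G$ and put $D=T\setminus T'$. Then let $K$ be $Q_TP_{T'}$ or its adjoint $P_{T'}Q_T$, each with probability $1/2$. In this case $K$ is a product of caps with free set $D$, and $\operatorname{Re}\langle x,Kx\rangle=\operatorname{Re}\langle v_T,v_{T'}\rangle$.

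For $w\in W$ the operator $B_w=\bE[\mathbf 1\{w\in D\}K]$ is Hermitian. By \eqref{eq:pair},
$$
\langle x,B_wx\rangle\ge\theta^5\,\bP(w\in D)\ge0,\qquad\frac1{|W|}\sum_{w\in W}\langle x,B_wx\rangle\ge\theta^5\cdot\frac12\cdot\frac s2\ge\theta^6 .
$$
Let $(G_l,D_l,K_l)$, $l\ge1$, be independent copies of the triple, and put
$$
Z_j=\frac{|W\cap D_1\cap\dots\cap D_j|}{|W|}\,\|K_j\cdots K_1x\|\in[0,1].
$$
By independence, $\bE[\mathbf 1\{w\in D_1\cap\dots\cap D_j\}K_j\cdots K_1x]=B_w^jx$. Apply Jensen's inequality first to the spectral measure of $B_w$, and then to the average over $w$. This gives
$$
\bE Z_j\ge\frac1{|W|}\sum_{w\in W}\|B_w^jx\|\ge\frac1{|W|}\sum_{w\in W}\langle x,B_wx\rangle^j\ge\theta^{6j}.
$$
In particular $\bE Z_{2r}\ge\theta^{12r}\,\bE Z_r$. So there is $j\in\{r,\dots,2r-1\}$ with
$$
\bE Z_{j+1}\ge\theta^{12}\,\bE Z_j,\qquad\bE Z_j\ge\theta^{12r}.
$$

Fix this $j$. On $\{Z_j>0\}$ put $y=K_j\cdots K_1x/\|K_j\cdots K_1x\|$, and let $R\in[0,1]$ be the conditional expectation of $\|K_{j+1}y\|$ given the first $j$ triples. Put $R=0$ elsewhere. Then $\bE[Z_jR]\ge\bE Z_{j+1}$, whence
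$$
\bE\big[Z_j\mathbf 1\{R\ge\theta^{13}\}\big]\ge(\theta^{12}-\theta^{13})\,\bE Z_j\ge\theta^{25r}.
$$
Consequently,
\begin{equation}\label{eq:event}
\bP\big(Z_j\ge\theta^{26r},\ R\ge\theta^{13}\big)\ge\theta^{25r}-\theta^{26r}\ge\theta^{26r}>1/n .
\end{equation}

\step5 \emph{The induction step.} Put $X_{i+1}=X\setminus(G_1\cup\dots\cup G_r)$. Unconditionally, a $q_{i+1}$-random subset of $X_{i+1}$ is a $q'$-random subset of $X$, where
$$
q'=q_{i+1}(1-q)^r\le28e^{-4}q\le q .
$$
Subsets of good sets are good, so this set fails to be good with probability at most $n^i\exp(-n^{0.7})$. By Markov's inequality, $X_{i+1}$ violates (d) with probability at most $1/n$. We may therefore fix values of the first $j$ triples for which both (d) and the event in \eqref{eq:event} hold. Since $Z_j>0$, the sets $G_1,\dots,G_j$ are good.

Define
$$
K^{(i+1)}=K_j\cdots K_1K^{(i)},\qquad\cL_{i+1}=\{T\in\cL_i:\ \sigma_y(T)\ge\theta^{14}\}.
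$$
Then $x_{i+1}=y$ and $U_{i+1}=U_i\cap D_1\cap\dots\cap D_j$. Both factors of $Z_j$ are at least $\theta^{26r}$, which gives (a). Property (c) follows from \eqref{eq:pair} and the inclusion
$$
U_{i+1}\setminus X_{i+1}\subseteq(U_i\setminus X_i)\cup\bigcup_{l\le r}(D_l\cap G_l).
$$

It remains to check (b). Since $R\ge\theta^{13}$, we have $\|Ky\|\ge\theta^{14}$ with probability at least $\theta^{14}$. Hence, for some good $G$, the same is true conditionally on $G$. By \eqref{eq:cap} applied to a single cap, $\|Ky\|\le\max\{\sigma_y(T),\sigma_y(T')\}$. So at least a fraction $\theta^{14}$ of the pairs in $\cM_G$ have a member in $\cL_{i+1}$. As no two pairs share a member,
$$
|\cL_{i+1}|\ge\theta^{14}|\cL_i|/4\ge\theta^{26r}|\cL_i| .
$$
This completes the induction.

\step6 \emph{Conclusion.} Since $q_m=1$, the last step gives $X_{m+1}=\emptyset$. Take $U=U_{m+1}$. By (c) and \eqref{eq:budget}, $|U|\le n^{0.87}\ln n\le n^{0.9}$. By (a), \eqref{eq:cap} and \eqref{eq:budget}, $\lambda(U)\ge n^{-1/200}$. Finally, $W_{m+1}\subseteq U\cap W_0$ has at least $n^{0.6}$ elements. Applying \eqref{eq:good} to this set, with $\cL'=\cL_0$ and any good $G$, we find $n$ members of $\cL$ with distinct traces on $U$. \qed

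\subsection{Proof of Proposition \ref{pr:sets}}

We use the inequality of McDiarmid (1989). If a function of $n$ independent variables changes by at most $c$ when one variable is changed, then it exceeds its mean by $z$ or more with probability at most $\exp(-2z^2/(nc^2))$. The same bound holds for the lower tail.

\step1 \emph{Choice of $\delta$ and $s$.} Let $h(A)$ be the Shannon entropy, in nats, of the trace on $A$ of a uniformly distributed member of $\cL$. Put $f(q)=n^{-1}\bE h(G_q)$, where $G_q$ is a $q$-random subset of $N$. Then $f(q)\le q$. Also $f(1/2)\ge\kappa/2$, because $h(A)+h(\bar A)\ge\ln|\cL|$. Note that $\kappa<1$.

Let $\eta=1/(2\lceil n^{0.3}\rceil)$ and $l_0=\lceil\kappa/(8\eta)\rceil$, so that $\kappa/8\le l_0\eta\le\kappa/4$. There is $\delta=l\eta$, with $l\ge l_0$ and $\delta+\eta\le1/2$, such that
\begin{equation}\label{eq:incr}
f(\delta+\eta)-f(\delta)\ge a\eta,\qquad a:=\big(\kappa/(8\delta)\big)^2 .
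\end{equation}
Indeed, otherwise
$$
f(1/2)<\frac\kappa4+\frac{\kappa^2}{64\eta}\sum_{l\ge l_0}l^{-2}\le\frac\kappa4+\frac{\kappa^2}{32\,l_0\eta}\le\frac\kappa2 .
$$
We have $(4\ln n)^{-2}\le a\le1$. Put $b=a/32$ and $s=(b/16)^2$. Then
$$
\delta^{-1}\ln(4/s)=\frac{8\sqrt a}\kappa\big(20\ln2+2\ln(1/a)\big)\le\frac{144}\kappa .
$$

From now on $G$ is a $\delta$-random subset of $N$ and $u=\eta n$, so that $n^{0.7}/4\le u\le n^{0.7}/2$. A $(\delta+\eta)$-random set is the union of $G$ and an independent $\eta/(1-\delta)$-random set $V$. Since $\bE|V|\le2u$, Chernoff's bound gives $\bP(|V|>4u)\le1/n$. As $h\le n$, it follows from \eqref{eq:incr} that some fixed set $V$ satisfies
\begin{equation}\label{eq:V}
|V|\le4u,\qquad\bE\big[h(G\cup V)-h(G)\big]\ge au-1 .
\end{equation}

\step2 \emph{Smoothed counts.} For $T,A\subseteq N$ define
$$
\ell(T,A)=\ln\sum_{T'\in\cL}n^{-|(T\triangle T')\cap A|},\qquad\bar\ell(T,A)=\bE\,\ell(T,G\cup A).
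$$
The number $e^{\ell(T,A)}$ depends on $T$ only through $T\cap A$. It is at least the number of members of $\cL$ that agree with $T$ on $A$. For $T\in\cL$ we have $0\le\ell(T,A)\le n$. Moreover, for every site $j$,
\begin{equation}\label{eq:ell}
0\le\ell(T,A)-\ell(T,A\cup\{j\})\le\ln n,\qquad\sum_{E\subseteq A}e^{\ell(E,A)}=|\cL|(1+1/n)^{|A|}\le e|\cL| .
\end{equation}

The logarithm of the number of members agreeing with $T$ on $A$ has average $\ln|\cL|-h(A)$ over $T\in\cL$. By Jensen's inequality and the second relation in \eqref{eq:ell}, the average of $\ell(T,A)$ exceeds this by an amount between $0$ and $1$. So by \eqref{eq:V} the average of $\bar\ell(T,\emptyset)-\bar\ell(T,V)$ is at least $au-2\ge au/2$. This difference is at most $n$. Therefore at least $|\cL|/n$ members of $\cL$ satisfy
\begin{equation}\label{eq:start}
\bar\ell(T,\emptyset)-\bar\ell(T,V)\ge au/4 .
\end{equation}

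\step3 \emph{Choice of $\cL_0$ and $W_0$.} Start with $F=\emptyset$ and with the family $\cL_0$ of all members of $\cL$ satisfying \eqref{eq:start}. Suppose that there is $W\subseteq V\setminus F$ with $|W|\ge n^{0.6}$ such that
\begin{equation}\label{eq:cheap}
\bar\ell(T,F)-\bar\ell(T,F\cup W)<b|W|
\end{equation}
for at least $|\cL_0|/n$ members $T$ of $\cL_0$. Then keep only these members, replace $F$ by $F\cup W$, and repeat.

The process stops after at most $|V|/n^{0.6}\le2n^{0.1}$ rounds. Let $\cL_0$ and $F$ denote the final objects, and put $W_0=V\setminus F$. Then
\begin{equation}\label{eq:dens}
|\cL_0|\ge n^{-1-2n^{0.1}}|\cL| .
\end{equation}
For $T\in\cL_0$, summing \eqref{eq:cheap} over the rounds gives $\bar\ell(T,\emptyset)-\bar\ell(T,F)\le b|V|\le au/8$. With \eqref{eq:start} this yields $\bar\ell(T,F)-\bar\ell(T,V)\ge au/8$. By \eqref{eq:ell}, $|W_0|\ge au/(8\ln n)\ge n^{0.69}$.

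\step4 \emph{Regular sets.} Fix $W\subseteq W_0$ with $|W|\ge n^{0.6}$. Call $G'\subseteq N$ \emph{$W$-regular} if
\begin{equation}\label{eq:reg}
\ell(T,G'\cup F)-\ell(T,G'\cup F\cup W)\ge b|W|/2
\end{equation}
for all but at most $2|\cL_0|/n$ members $T$ of $\cL_0$.

Since the process has stopped, fewer than $|\cL_0|/n$ members satisfy \eqref{eq:cheap}. Take any other member $T$, and put $G'=G$. The left side of \eqref{eq:reg} then has mean at least $b|W|$. By \eqref{eq:ell}, it changes by at most $\ln n$ when a site is added to $G$. So \eqref{eq:reg} fails with probability at most $\exp(-b^2n^{0.2}/(2\ln^2n))\le1/(2n)$. By Markov's inequality, $G$ is $W$-regular with probability at least $1/2$.

Let $d_W(G)$ be the least value of $|G\triangle G'|$ over $W$-regular sets $G'$. This function is $1$-Lipschitz and vanishes with probability at least $1/2$. The lower tail bound gives $\bE d_W(G)\le\sqrt n$. The upper tail bound then gives
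$$
\bP\big(d_W(G)>n^{0.87}\big)\le\exp(-n^{0.74}).
$$
There are at most $2^{|V|}\le4^{n^{0.7}}$ sets $W$. Hence, with probability at least $1-\exp(-n^{0.7})$, we have $d_W(G)\le n^{0.87}$ for all of them simultaneously.

\step5 It remains to show that such a set $G$ is good. Let $W$ and $\cL'$ be as in the definition. Choose a $W$-regular $G'$ with $|G\triangle G'|\le n^{0.87}$, and put $A=G'\cup F$. Let $\cL''$ consist of the members of $\cL'$ satisfying \eqref{eq:reg}. By \eqref{eq:dens},
$$
|\cL''|\ge2|\cL_0|/n\ge\exp(1-n^{0.2})\,|\cL| .
$$
By the second relation in \eqref{eq:ell}, there is $E\subseteq A$ such that the class $\mathcal C=\{T\in\cL'':T\cap A=E\}$ has at least $\exp(\ell(E,A)-n^{0.2})$ members. By \eqref{eq:reg}, at most $\exp(\ell(E,A)-b|W|/2)$ of them can have the same trace on $W$. Thus $\mathcal C$ has at least $\exp(b|W|/2-n^{0.2})\ge\exp(b|W|/4)$ distinct traces on $W$.

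A Hamming ball of radius $s|W|$ contains at most $(e/s)^{s|W|}\le\exp(2\sqrt s\,|W|)=\exp(b|W|/8)$ subsets of $W$. A greedy choice therefore gives at least $\exp(b|W|/8)\ge n$ members of $\mathcal C$, any two of which differ on at least $s|W|$ sites of $W$. They all agree on $G'$, so any two differ on at most $n^{0.87}$ sites of $G$. This is \eqref{eq:good}. \qed

\subsection{Proof of Lemma \ref{lem:sym}}

Put $\lambda=\lambda(S)$. Write $\Pi_S$ as the average of the permutations $\pi$ of the $t$ copies of $\cH_S$. The expectation of $\pi$ is the product of $\tr\rho_S^l$ over its cycle lengths $l$, and $\tr\rho_S^l\le\lambda^{l-1}$. Therefore
$$
A_t(S)\le\frac1{t!}\sum_\pi\lambda^{t-c(\pi)}=\prod_{j=0}^{t-1}\frac{1+j\lambda}{j+1}.
$$
If $k\ge4$, this is at most $(1+t\lambda)^t/t!\le(e/t+e\lambda)^t\le(2e^{1-k})^t\le e^{-tk/2}$. If $k<4$, each factor with $j\ge1$ is at most $(1+e^{-1})/2<0.7$. The product is then at most $0.7^{t-1}\le e^{-t/4}\le e^{-tk/16}$. \qed

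\subsection{Proof of Lemma \ref{lem:or}(i)}

The upper bound is Markov's inequality. For the lower bound, let $E$ be the spectral projector of $H=\sum_i\Lambda_i$ for the interval $[0,\zeta)$. If $\Lambda_iv=v$, then
$$
\|Ev\|^2=\langle v,\Lambda_iEv\rangle\le\|\Lambda_iEv\|\le\langle Ev,HEv\rangle^{1/2}\le\sqrt\zeta\,\|Ev\| ,
$$
so $\|Ev\|^2\le\zeta$. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Ahlswede, R., G\'acs, P. and K\"orner, J. (1976). Bounds on conditional probabilities with applications in multi-user communication. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{34}, 157--177.
\item Bouland, A., Giurgic\u a-Tiron, T. and Wright, J. (2025). The state hidden subgroup problem and an efficient algorithm for locating unentanglement. \emph{Proc. STOC 2025}.
\item Gao, J. (2015). Quantum union bounds for sequential projective measurements. \emph{Phys. Rev. A} \textbf{92}, 052331.
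\item Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.} \textbf{39}, 1608--1632.
\item Harrow, A. W., Lin, C. Y.-Y. and Montanaro, A. (2017). Sequential measurements, disturbance and property testing. \emph{Proc. SODA 2017}.
\item Harrow, A. W. and Montanaro, A. (2013). Testing product states, quantum Merlin--Arthur games and tensor optimization. \emph{J. ACM} \textbf{60}(1).
\item Hinsche, M., Eisert, J. and Carrasco, J. (2025). The abelian state hidden subgroup problem: learning stabilizer groups and beyond. arXiv preprint.
\item Jones, B. D. M. and Montanaro, A. (2024). Testing multipartite productness is easier than testing bipartite productness. arXiv preprint.
\item Lepski, O. (2013). Multivariate density estimation under sup-norm loss: oracle approach, adaptation and independence structure. \emph{Ann. Statist.} \textbf{41}, 1005--1034.
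\item McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge Univ. Press.
\item Montanari, A. (2008). Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} \textbf{19}, 385--403.
\item Montanaro, A. and de Wolf, R. (2016). A survey of quantum property testing. \emph{Theory of Computing, Graduate Surveys} \textbf{7}.
\item Randriambololona, H. (2013). An upper bound of Singleton type for componentwise products of linear codes. \emph{IEEE Trans. Inform. Theory} \textbf{59}, 7936--7939.
\end{list}

\end{document}
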